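\documentclass[letterpaper,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NNb}{\overline{\mathbf{N}}}
\newcommand{\psr}{\CC[\![t]\!]}
\newcommand{\orb}[1]{\mathcal{C}_{#1}}
\newcommand{\corb}[1]{\overline{\mathcal{C}_{#1}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sort}{sort}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Matrix Products and Jets on Determinantal Varieties}
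\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Docampo's formula for the number of irreducible
components of the jet schemes of a generic determinantal variety, and of his
description of orbit closures in the arc space of matrices. Both follow from
the irreducibility of a set of matrix products. The only tools are the Smith
normal form and the Cauchy--Binet formula.
\end{abstract}

\section*{Introduction}

Fix integers $0\le k<r\le s$. We write $M$ for the affine space of complex
$r\times s$ matrices, and $D^k\subset M$ for the \emph{generic determinantal
variety} cut out by the minors of size $k+1$. The arc space $M_\infty$
parametrizes $r\times s$ matrices over $\psr$. The jet scheme $D^k_n$
parametrizes matrices over $\CC[t]/(t^{n+1})$ whose minors of size $k+1$
vanish. The aim of this note is to obtain the main results of \cite{Doc13} on
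the topology of these spaces by factoring matrices.

\subsection{Components of jet schemes}

Although $D^k$ is irreducible, its jet schemes usually are not. Ko\v{s}ir and
Sethuraman \cite{KS05} found the number of components in several cases,
including $k=1$ and $k=r-1$, and Yuen \cite{Yue07} also treated rank one. The
general answer is due to Docampo \cite[Corollary 4.13]{Doc13}. We prove it as
Corollary~\ref{cor:jets}.

\begin{introtheorem}[Docampo]\label{thmA}
Let $n\ge0$. The scheme $D^k_n$ is irreducible for $k=0$ and for $k=r-1$. For
$0<k<r-1$ it has exactly
\[
  n+2-\left\lceil\frac{n+1}{k+1}\right\rceil
\]
irreducible components.
\end{introtheorem}

\subsection{Orbit closures}

Put $\NNb=\{0,1,2,\dots,\infty\}$. For $v\in\NNb^r$ let
$t^v=\diag(t^{v_1},\dots,t^{v_r})$, where $t^\infty=0$. We call $a\in\NNb^r$ a
\emph{type} if $a_1\le\dots\le a_r$, and we denote by $\orb a$ the orbit of the
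$r\times s$ matrix $(t^a\mid 0)$ under $\GL_r(\psr)\times\GL_s(\psr)$. Read
backwards, types are the pre-partitions that label orbits in \cite{Doc13}.
Docampo deduces Theorem~\ref{thmA} from the next result
\cite[Theorem 4.7]{Doc13}, which solves the generalized Nash problem for
invariant valuations. We prove it as Theorem~\ref{thm:poset}.

\begin{introtheorem}[Docampo]\label{thmB}
Let $a$ and $b$ be types, possibly with infinite entries. Then
$\orb b\subset\corb a$ if and only if
\[
  a_1+\dots+a_j\le b_1+\dots+b_j\qquad\text{for } j=1,\dots,r.
\]
\end{introtheorem}

\subsection{The method and its sources}

The argument in \cite{Doc13} is the only earlier proof of Theorem~\ref{thmA}
for all ranks that we know of. It starts from the classification of adjacent
partitions in \cite{dCEP80} and extends it to allow infinite parts, which gives
four kinds of moves. Each move is realized by a wedge, that is, a one-parameter
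family of arcs. This proves Theorem~\ref{thmB}. A second analysis of the moves
then finds the minimal partitions occurring in a contact locus.

We use neither adjacencies nor wedges. The geometry is contained in
Lemma~\ref{lem:sort}: if we factor a diagonal matrix and sort the diagonal of
each factor, the new product is at least as generic as the old one. For
Theorem~\ref{thmA} we can write down the required factorization at once, by
dealing $n+1$ copies of $t$ into $d$ piles, so Theorem~\ref{thmB} is not needed.
This also explains the formula. It counts the integers $d$ for which $n+1$
objects can be divided into $d$ non-empty piles of size at most $k+1$.
Theorem~\ref{thmB} follows from the same lemma and one exchange argument.

The ingredients have well-known antecedents. For square matrices with a fixed
finite order of the determinant, Theorem~\ref{thmB} amounts to the closure order
of Schubert varieties in the affine Grassmannian of $\GL_r$. Lemma~\ref{lem:sort}
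is modeled on the convolution morphisms of that theory (see for instance
\cite{Hai06}). Products of two matrices are used in \cite{XZ26} to parametrize
the principal component of $D^k_n$, and planar networks are used in \cite{DN15}
to describe generic points of strata of arcs on Grassmannians. The dealing
procedure is a form of McNaughton's wrap-around rule \cite{McN59}. The exchange
argument is a standard proof of the Gale--Ryser theorem \cite{Gal57,Rys57};
compare \cite{Kra96}. The orbit decomposition, the list of generic orbits, and
the use of orders of minors to tell them apart are Docampo's. Our contribution
is the reduction of both theorems to Lemma~\ref{lem:sort}. No result of the
papers just cited is assumed below.

\section{Arc spaces and orbits}\label{sec:arcs}

We begin by fixing notation and recalling two facts from linear algebra.

\subsection{Arcs and minors}

A space of matrices over $\psr$, or of tuples of such matrices, is an affine
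space whose countably many coordinates are the coefficients of the entries. It
is irreducible in the Zariski topology, since a polynomial ring is a domain.
Matrix multiplication is given by polynomials in these coordinates, so it is
continuous. We work with $\CC$-valued points. Nothing is lost by this: as $\CC$
is uncountable, they are dense in every locally closed subset of the scheme
$M_\infty$.

Let $A$ be a matrix over $\psr$ with at least $r$ rows and $r$ columns. For
$1\le j\le r$, let $\nu_j(A)\in\NNb$ be the least order in $t$ of a $j\times j$
minor of $A$. For any $p\in\NNb$ the condition $\nu_j\ge p$ is closed, because
it says that certain coefficients of the minors vanish. The Cauchy--Binet
formula gives
\begin{equation}\label{eq:CB}
  \nu_j(AB)\ge\nu_j(A)+\nu_j(B).
\end{equation}
In particular, multiplication by an invertible matrix does not change $\nu_j$.

\subsection{Orbits}

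By the Smith normal form, every arc in $M_\infty$ lies in $\orb a$ for some type
$a$. Write $|v|_j=v_1+\dots+v_j$ for the partial sums of a vector. Evaluating at
$(t^a\mid0)$ shows that $\nu_j=|a|_j$ on $\orb a$. Hence $\orb a$ is contained in
the closed set
\[
  Z_a=\{\,A\in M_\infty : \nu_j(A)\ge|a|_j\text{ for } j=1,\dots,r\,\}.
\]
A type is determined by its partial sums, since all entries after an infinite
one are infinite. So $\orb a$ is the subset of $Z_a$ where $\nu_j<|a|_j+1$ for
all $j$ with $|a|_j$ finite. Thus
\begin{equation}\label{eq:open}
  \corb a\subset Z_a,\qquad\text{and}\qquad \orb a\text{ is open in }Z_a.
\end{equation}

\section{Products of matrices}\label{sec:products}

The next lemma produces all the specializations that we need. For
$v\in\NNb^r$, let $\sort(v)$ be the type obtained by putting the entries of $v$
in non-decreasing order. Vectors are added and compared entry by entry. We write
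$\one_S$ for the indicator vector of a set $S\subset\{1,\dots,r\}$.

\begin{lemma}[Sorting the factors]\label{lem:sort}
Let $v^1,\dots,v^d\in\NNb^r$, where $d\ge1$, and let $a$ and $b$ be types with
\[
  a=\sort(v^1)+\dots+\sort(v^d),\qquad b\ge v^1+\dots+v^d.
\]
Then $\orb b\subset\corb a$.
\end{lemma}

\begin{proof}
Put $T_\ell=t^{\sort(v^\ell)}$, and let $P\subset M_\infty$ be the set of all
products
\[
  X_1T_1\,X_2T_2\cdots X_dT_d\,Y,
\]
where the $X_\ell$ are arbitrary $r\times r$ matrices over $\psr$ and
$Y\in M_\infty$. It is a union of orbits. It is also a continuous image of an
affine space, so it is irreducible.

Since $T_1\cdots T_d=t^a$, we have $\orb a\subset P$. By \eqref{eq:CB}, we have
$P\subset Z_a$. So by \eqref{eq:open}, $\orb a$ is a non-empty open subset of
$P$, and therefore $P\subset\corb a$.

Now write $b=v^1+\dots+v^d+z$ with $z\in\NNb^r$. Then
$(t^b\mid0)=t^{v^1}\cdots t^{v^d}\,(t^z\mid0)$. This product lies in $P$, because
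each $t^{v^\ell}$ is conjugate to $T_\ell$ by a permutation matrix. Hence
$\orb b\subset P\subset\corb a$.
\end{proof}

\section{The orbit poset}\label{sec:poset}

Our first application is Theorem~\ref{thmB}. A reader interested only in
Theorem~\ref{thmA} can go directly to Section~\ref{sec:components}.

\begin{theorem}[Orbit closures]\label{thm:poset}
For types $a$ and $b$, we have $\orb b\subset\corb a$ if and only if
$|a|_j\le|b|_j$ for all $j$. Equivalently, $\corb a=Z_a$.
\end{theorem}

\begin{proof}
The inequalities are necessary by \eqref{eq:open}. Assume that they hold. Choose
an integer $d\ge1$ bounding the finite entries of $a$, and put
$U_\ell=\{i:a_i\ge\ell\}$. Then
\[
  a=w+\one_{U_1}+\dots+\one_{U_d},
\]
where $w_i=\infty$ if $a_i=\infty$, and $w_i=0$ otherwise. Each summand is a type.

Consider the families of subsets $S_1,\dots,S_d\subset\{1,\dots,r\}$ such that
$\#S_\ell=\#U_\ell$ for all $\ell$, and such that $x=\sum_\ell\one_{S_\ell}$
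satisfies $|x|_j\le|b|_j$ for all $j$. The sets $U_\ell$ form one such family.
Choose one for which $\sum_i i\,x_i$ is least. We claim that $x\le b$.

If not, let $j$ be the first index with $x_j>b_j$. Since $|x|_j\le|b|_j$, there
is an $i<j$ with $x_i<b_i$. Then $x_i<b_i\le b_j<x_j$, so some $S_\ell$ contains
$j$ but not $i$. Replace $j$ by $i$ in that set. We still have $x_h\le b_h$ for
all $h<j$, and $|x|_h$ is unchanged for $h\ge j$. The new family thus satisfies
our conditions with a smaller value of $\sum_i i\,x_i$. This contradiction proves
the claim.

If $a_i=\infty$, then $|b|_i=\infty$, and so $b_i=\infty$. Hence $w+x\le b$. Since
$\sort(\one_{S_\ell})=\one_{U_\ell}$, Lemma~\ref{lem:sort} applied to
$w,\one_{S_1},\dots,\one_{S_d}$ gives $\orb b\subset\corb a$.
\end{proof}

\section{Irreducible components of contact loci and jet schemes}
\label{sec:components}

Put $m=k+1$, so that $1\le m\le r$, and fix an integer $p\ge1$. We first find the
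components of the contact locus
\[
  \Cont^p(D^k)=\{\,A\in M_\infty:\nu_m(A)\ge p\,\}.
\]
It is closed, and it is the union of the orbits $\orb b$ with $|b|_m\ge p$.

Let $d$ be an integer with $p/m\le d\le p$, and write $p=hd+e$ with $0\le e<d$.
Then $1\le h\le m$, and $e=0$ if $h=m$. Define the type
\[
  a(d)=(0,\dots,0,\,e,\,\underbrace{d,\dots,d}_{r-m+h}),
\]
where $e$ is in position $m-h$ and is omitted if $h=m$. Its first $m$ entries add
up to $p$, and its entries from position $m$ on are equal to $d$. So
\begin{equation}\label{eq:line}
  |a(d)|_j=p+(j-m)d\qquad\text{for } m-1\le j\le r.
\end{equation}

\begin{proposition}[Covering the contact locus]\label{prop:cover}
The locus $\Cont^p(D^k)$ is the union of the sets $\corb{a(d)}$ for
$p/m\le d\le p$. If $m=r$, it is equal to $\corb{a(p)}$.
\end{proposition}

\begin{proof}
These sets lie in the contact locus because $|a(d)|_m=p$. Conversely, let $b$ be a
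type with $|b|_m\ge p$. Choose integers $x_1,\dots,x_m$ with $0\le x_i\le b_i$ and
$x_1+\dots+x_m=p$. Put $d=\max_i x_i$ if $m<r$, and $d=p$ if $m=r$. In both cases
$p/m\le d\le p$, and
\[
  x_i\le d\quad\text{for } i\le m,\qquad\qquad d\le b_i\quad\text{for } m<i\le r.
\]

Form a deck of $p$ cards: first $x_1$ cards labeled $1$, then $x_2$ cards labeled
$2$, and so on. Deal the deck cyclically into $d$ piles. Then $e$ piles receive
$h+1$ cards and the others receive $h$. No pile receives a label twice, because
the cards with a given label are consecutive and there are at most $d$ of them.

Let $S_\ell$ consist of the labels in pile $\ell$ together with $m+1,\dots,r$. An
index $i\le m$ lies in $x_i$ of these sets, and an index $i>m$ lies in $d$ of them.
Hence $\sum_\ell\one_{S_\ell}\le b$. Moreover, $e$ of the sets have $r-m+h+1$
elements and the others have $r-m+h$, so $\sum_\ell\sort(\one_{S_\ell})=a(d)$. By
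Lemma~\ref{lem:sort}, $\orb b\subset\corb{a(d)}$.
\end{proof}

\begin{example}
Let $r=5$, $m=4$, $p=5$ and $b=(1,1,1,2,7)$. The deck is $1,2,3,4,4$ and $d=2$. The
piles are $\{1,3,4\}$ and $\{2,4\}$, which give the vectors $(1,0,1,1,1)$ and
$(0,1,0,1,1)$. Their sum is $(1,1,1,2,2)\le b$. If we sort them before adding, we
get $(0,1,2,2,2)=a(2)$.
\end{example}

\begin{theorem}[Components of contact loci]\label{thm:cont}
If $k=0$ or $k=r-1$, then $\Cont^p(D^k)=\corb{a(p)}$ is irreducible. If $0<k<r-1$,
its irreducible components are the sets $\corb{a(d)}$ with
$\lceil p/(k+1)\rceil\le d\le p$, and these are pairwise distinct.
\end{theorem}

\begin{proof}
The group $\GL_r(\psr)\times\GL_s(\psr)$ is open in an affine space, so its orbits
and their closures are irreducible. The first assertion now follows from
Proposition~\ref{prop:cover}, since $m=1$ forces $d=p$.

Let $1<m<r$. It remains to exclude inclusions among the sets of the covering. If
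$\orb{a(d')}\subset\corb{a(d)}$, then $\orb{a(d')}\subset Z_{a(d)}$ by
\eqref{eq:open}. Taking $j=m-1$ and $j=m+1$ in \eqref{eq:line}, we get
$p-d'\ge p-d$ and $p+d'\ge p+d$. Hence $d'=d$.
\end{proof}

\begin{corollary}\label{cor:jets}
The jet scheme $D^k_n$ is irreducible if $k=0$ or $k=r-1$, and it has
$n+2-\lceil(n+1)/(k+1)\rceil$ irreducible components if $0<k<r-1$.
\end{corollary}

\begin{proof}
An arc belongs to $\Cont^{n+1}(D^k)$ exactly when its reduction modulo $t^{n+1}$
belongs to $D^k_n$. So this contact locus is the product of $D^k_n$ with the affine
space of coefficients of degree greater than $n$, and the two have the same number
of irreducible components. Apply Theorem~\ref{thm:cont} with $p=n+1$.
\end{proof}

\begin{remark}
We have $|a(d)|_j=\max\{0,\,p+(j-m)d\}$ for all $j$. So by Theorem~\ref{thm:poset},
the set $\corb{a(d)}$ is defined by the conditions $\nu_j\ge p+(j-m)d$ for
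$j=1,\dots,r$. The proof of that theorem also gives a parametrization. The set $P$
to which it applies Lemma~\ref{lem:sort} does not depend on $b$, so $P$ contains
every orbit in $Z_a$, and $P=Z_a$. Thus every orbit closure, and in particular
every component of a contact locus of $D^k$, is exactly a set of matrix products.
\end{remark}

\end{document}
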